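\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}{Definition}[section]
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Optimal Stability for the Order of Derivation of Fractional Diffusion Equations in an Unknown Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the order $\alpha\in(0,2)$ of a time-fractional diffusion equation in dimension $d\ge2$ can be recovered from the flux at one boundary point during a finite time window, when the domain, the coefficients and the initial state are unknown. We prove matching upper and lower bounds for the modulus of continuity, which changes type at $\alpha d=2$. For a noise level $\eps=e^{-L}$, it is $\eps\exp(\Theta(L/\log L))$ if $\alpha d<2$, it is of H\"older type if $\alpha d=2$, and it is $\exp(-\Theta(L^\gamma))$ with $\gamma=\frac{d(2-\alpha)}{2(d-1)}<1$ if $\alpha d>2$. Thus H\"older stability holds exactly when $\alpha d\le2$, and Lipschitz stability always fails. The upper bounds need no sign condition and allow rough media. The lower bounds hold already in one fixed smooth medium with positive initial states. We also prove a stretched exponential estimate in the presence of unknown sources and boundary inputs, which quantifies the uniqueness theorem of Jin and Kian in its full generality.
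\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain, possibly with obstacles removed. Let $x_0\in\partial\Omega$, and let $\partial_\nu$ be the outward normal derivative at $x_0$. Given a symmetric elliptic matrix $a(x)$, a potential $q(x)\ge0$ and a density $\rho(x)>0$, set $\mathcal Au=-\nabla\cdot(a\nabla u)+qu$. For $\alpha\in(0,2)$ we study the problem
\begin{equation}\label{eq:pde}
\begin{cases}
\rho\,\partial_t^\alpha u+\mathcal Au=F&\text{in }\Omega\times(0,T),\\
u=g&\text{on }\partial\Omega\times(0,T),\\
u=u_0\quad(\text{and }\partial_tu=0\text{ if }\alpha>1)&\text{in }\Omega\times\{0\}.
\end{cases}
\end{equation}
Here $\partial_t^1=\partial_t$, and for $\alpha\ne1$ we use the Djrbashian--Caputo derivative
\[
\partial_t^\alpha u(t)=\frac1{\Gamma(\lceil\alpha\rceil-\alpha)}\int_0^t(t-s)^{\lceil\alpha\rceil-1-\alpha}\partial_s^{\lceil\alpha\rceil}u(s)\d s .
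\]
We fix $0\le T_1<T_0<T$ and suppose that $F$ and $g$ vanish for $t>T_1$.

Problem \eqref{eq:pde} models subdiffusion when $\alpha<1$ \cite{MK} and diffusion waves in viscoelastic materials when $\alpha>1$ \cite{Mainardi}. The order identifies the transport mechanism. It has to be inferred from measurements, often in a medium about which little else is known. We consider its recovery from the flux
\[
h(t)=\partial_\nu u(x_0,t),\qquad t\in I:=[T_0,T],
\]
when none of $\Omega,a,q,\rho,u_0,F,g$ is given. Our question is how large an error in $\alpha$ can result from an error of size $\eps$ in $h$.

Early work on order recovery, including the asymptotic formulas of Hatano et al.\ \cite{HNWY}, is surveyed in \cite{LLY}. Jin and Kian \cite{JK} proved that $h|_I$ determines $\alpha$ in an unknown medium under sign conditions on $u_0$, or on the time averages of $F$ and $g$. Uniqueness results of this kind also exist for operators with drift \cite{Yam1}, for several orders \cite{JKmulti} and for distributed orders \cite{JKdist}; see \cite{Yam2,JY} for further results with unknown initial states. The argument of \cite{JK} continues $h$ analytically to $t=\infty$ and gives no error bound.

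The available stability estimates use more information. Li, Huang and Yamamoto \cite{LHY} and Tokmagambetov \cite{Tok} obtained Lipschitz stability when the operator and the initial state are known. Ashurov and Yamamoto \cite{AY} proved a H\"older estimate with an unknown temporal source factor, for a known operator and with data reaching $t=0$. Huo, Jin and Zhou \cite{HJZ} allow a coefficient that is unknown in the interior. They assume that it is known near a boundary patch and that the initial state is known, and they use second order spatial derivatives of the terminal state on that patch.

We use the following notion of solution. Let $A$ be the self-adjoint Dirichlet realization of $\rho^{-1}\mathcal A$ in $L^2(\Omega;\rho\,\mathrm dx)$, and let $E_\alpha(z)=\sum_{n\ge0}z^n/\Gamma(n\alpha+1)$ be the Mittag-Leffler function.

\begin{defn}\label{def:sol}
Let $v(t)\in H^1(\Omega)$ solve $\mathcal Av(t)=F(t)$ in $\Omega$ with $v(t)=g(t)$ on $\partial\Omega$, and put $\mathcal E(t)=E_\alpha(-t^\alpha A)$. For $t>T_1$, the solution of \eqref{eq:pde} is
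\[
u(t)=\mathcal E(t)u_0-\int_0^{T_1}\mathcal E'(t-s)v(s)\d s .
\]
\end{defn}

This is the usual eigenfunction expansion, cf.\ \cite[Section 2]{JK}. Next we specify the a priori bounds. Fix $0<\alpha_-<\alpha_+<2$, $m\in(d,\infty)$ and $M\ge1$.

\begin{defn}
A tuple $(\alpha,\Omega,a,q,\rho,u_0,F,g)$ is admissible if it has the following properties.
\begin{itemize}
\item[\rm(i)] $\alpha\in[\alpha_-,\alpha_+]$ and $\Omega\subset B(x_0,M)$. Within $B(x_0,1/M)$ and up to a rotation, $\Omega$ is the region above the graph of a function with $C^{1,1}$ norm at most $M$.
\item[\rm(ii)] The coefficients are measurable, with $M^{-1}\le a\le M$ in the sense of matrices, $M^{-1}\le\rho\le M$ and $0\le q\le M$. In $\Omega\cap B(x_0,1/M)$, $a$ has Lipschitz constant at most $M$.
\item[\rm(iii)] $\|u_0\|_{L^m(\Omega)}\le M$ and $\|v\|_{L^1(0,T_1;L^m(\Omega))}\le M$.
\end{itemize}
The tuple is called source free if $F=0$ and $g=0$.
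\end{defn}

Given two tuples, we label their entries and fluxes by $k=1,2$. A vanishing flux carries no information on the order, so we consider pairs with
\begin{equation}\label{eq:data}
\|h_k\|_{C(I)}\ge 1/M\quad(k=1,2),\qquad \|h_1-h_2\|_{C(I)}\le\eps .
\end{equation}
Throughout the paper,
\[
L=\log\frac1\eps,\qquad \gamma(\alpha)=\min\Big\{1,\frac{d(2-\alpha)}{2(d-1)}\Big\}.
\]
Note that $\gamma(\alpha)=1$ if and only if $\alpha d\le2$. Our main results are the next two theorems.

\begin{theorem}\label{thm:upper}
There are $c,\eps_0>0$, depending only on $d,m,M,\alpha_\pm$ and $I$, such that any two source free admissible tuples satisfying \eqref{eq:data} with $0<\eps\le\eps_0$ obey
\begin{equation}\label{eq:upper1}
|\alpha_1-\alpha_2|\le\exp\big(-cL^{\gamma(\alpha_1)}\big).
\end{equation}
If $\alpha_1d<2$, then, with $C$ and $\eps_0$ depending also on $\alpha_1$,
\begin{equation}\label{eq:upper2}
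|\alpha_1-\alpha_2|\le\eps\exp\big(CL/\log L\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\alpha\in(\alpha_-,\alpha_+)$ and $\theta\in(0,1)$. There exist a $C^\infty$ medium $(\Omega,a,q,\rho)$ and constants $M_0,c,\eps_0>0$ with the following property. For $M\ge M_0$ and $0<\eps\le\eps_0$, there are two source free admissible tuples with this medium that satisfy \eqref{eq:data}, $\alpha_1=\alpha$ and
\[
|\alpha_1-\alpha_2|\ge
\begin{cases}
\eps\exp(cL/\log L)&\text{if }\alpha d<2,\\
\eps^\theta&\text{if }\alpha d=2,\\
\exp(-cL^{\gamma(\alpha)})&\text{if }\alpha d>2.
\end{cases}
\]
Their initial states are positive in $\Omega$ and stay bounded in $C^\infty(\overline\Omega)$ as $\eps\to0$.
\end{theorem}

Let $\omega_\alpha(\eps)$ be the supremum of $|\alpha_1-\alpha_2|$ over source free admissible pairs with $\alpha_1=\alpha$ that satisfy \eqref{eq:data}. For $M$ large and $\eps\to0$, the two theorems give
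\[
\omega_\alpha(\eps)=
\begin{cases}
\eps\exp\big(\Theta(L/\log L)\big)&\text{if }\alpha d<2,\\
\eps^{\Theta(1)}&\text{if }\alpha d=2,\\
\exp\big(-\Theta\big(L^{\frac{d(2-\alpha)}{2(d-1)}}\big)\big)&\text{if }\alpha d>2,
\end{cases}
\]
where $\Theta(X)$ lies between two positive multiples of $X$. Below the threshold, every H\"older exponent less than one is valid, so ignorance of the medium and of the initial state costs very little. At the threshold, the best H\"older exponent is positive but tends to zero as $M\to\infty$. Above it, no H\"older estimate holds. We are not aware of an earlier stability or instability estimate for this inverse problem.

The third theorem allows unknown sources and boundary inputs. Put $v^*=\int_0^{T_1}v(s)\d s$.

\begin{theorem}\label{thm:source}
Let two admissible tuples satisfy one of the conditions
\begin{itemize}
\item[\rm(i)] $|\partial_\nu A_k^{-1}u_0^k(x_0)|\ge1/M$ for $k=1,2$;
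\item[\rm(ii)] $u_0^k=0$ and $|\partial_\nu A_k^{-1}v_k^*(x_0)|\ge1/M$ for $k=1,2$.
\end{itemize}
Let $0<\gamma'<(2-\alpha_+)/4$. There is $\eps_0>0$, depending only on $\gamma',d,m,M,\alpha_\pm,T_1$ and $I$, such that $\|h_1-h_2\|_{C(I)}\le\eps\le\eps_0$ implies $|\alpha_1-\alpha_2|\le\exp(-L^{\gamma'})$.
\end{theorem}

The sign conditions of \cite{JK} make these normal derivatives nonzero, by the Hopf lemma \cite[Section 3]{JK}. Hence every pair covered by the uniqueness theorem of \cite{JK} is covered by Theorem \ref{thm:source} for some $M$. We do not claim that the exponent in Theorem \ref{thm:source} is optimal.

The key to Theorem \ref{thm:upper} is that $p$ times the Laplace transform of $h$ is a meromorphic function of $p^\alpha$. As a function of $\log p$ it has the period $2\pi\ii/\alpha$, and this period can be tested on any level $|p|=R$. There the data determine the transform, modulo entire functions, up to an error $\exp(-cL^{1-\alpha/2}R^{\alpha/2})$. On the other hand, the $O(R^{\alpha d/2})$ unknown eigenvalues below this level amplify errors by $\exp(CR^{\alpha d/2})$. Balancing these effects gives the threshold and the exponent. Qualitative arguments with the singularities of the Laplace transform are familiar from uniqueness proofs, see e.g.\ \cite{JY,Janno}. Theorem \ref{thm:lower} uses rational interpolation with prescribed poles \cite{Walsh}. The loss that it exhibits is analogous to the growth of polynomials bounded on a grid, studied by Coppersmith and Rivlin \cite{CR}.

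Section \ref{sec:prelim} collects the analytic properties of the flux. Sections \ref{sec:upper}--\ref{sec:source} prove the three theorems, and Section \ref{sec:disc} treats finitely many noisy samples. The letters $c,C$ denote positive constants that may change between occurrences and do not depend on $\eps$ or on the tuples, apart from the dependence allowed in the theorems. We always take $L$ large. We often use the two-constants theorem \cite{Ransford}: if a holomorphic function is bounded by $B$ in a domain and by $\delta\le B$ on a slit inside it, then it is bounded by $\delta^{\varpi}B^{1-\varpi}$, where $\varpi$ is the harmonic measure of the slit.

\section{Preliminary properties}\label{sec:prelim}

\subsection{Representation of the flux}
Fix $\phi_0\in(\pi/2,\min\{\pi,\pi/\alpha_+\})$. For $\varrho\ge0$, let $\mathcal C_\varrho$ consist of the arc $|p|=\varrho$, $|\arg p|\le\phi_0$, and the rays $|p|\ge\varrho$, $\arg p=\pm\phi_0$, oriented upwards. We write
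\begin{equation}\label{eq:h}
h_{\alpha,f}(t)=\frac1{2\pi\ii}\int_{\mathcal C_\varrho}e^{pt}f(p^\alpha)\frac{\mathrm dp}p,\qquad t>0.
\end{equation}
For the functions $f$ used below, this does not depend on $\varrho$. The choice $f(z)=z/(z+\lambda)$ with $\lambda>0$ gives $E_\alpha(-\lambda t^\alpha)$ \cite{Jin}.

By the min--max principle and comparison with a cube, the eigenvalues of $A$ satisfy $\lambda_n\ge c_0n^{2/d}$, with $c_0\in(0,1]$ depending only on $d$ and $M$. Put $\vartheta=(1-d/m)/2$. Let $\mathcal F$ be the set of meromorphic functions $f$ on $\mathbb C$ for which there is a sequence $\Lambda=(\lambda_n)$, $\lambda_n\in[c_0n^{2/d},\infty]$, such that
\begin{equation}\label{eq:F}
|f(z)|\le\frac{C_0|z|(1+|z|)^{d+1}}{\min\{1,\dist(-z,\Lambda)\}}\quad(z\in\mathbb C),\qquad |f(x)|\le C_0x^{1-\vartheta}\quad(x\ge1).
\end{equation}
The poles of such a function are simple and belong to $-\Lambda$. The constant $C_0$ is fixed by the next result.

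\begin{proposition}\label{prop:rep}
There is $C_0$ such that, for every admissible medium and $\|\varphi\|_{L^m(\Omega)}\le M$, the function
$f[\varphi](z)=z\,\partial_\nu(A+z)^{-1}\varphi(x_0)$ belongs to $\mathcal F$. Moreover, $\partial_\nu\mathcal E(t)\varphi(x_0)=h_{\alpha,f[\varphi]}(t)$ for $t>0$.
\end{proposition}

\begin{proof}
The semigroup $e^{-tA}$ is contractive on $L^\infty$, its norm on $L^2(\Omega;\rho\,\mathrm dx)$ is at most $e^{-c_0t}$, and Nash's inequality gives $\|e^{-tA}\|_{L^2\to L^\infty}\le Ct^{-d/4}$ \cite[Chapters 1 and 2]{Davies}. By interpolation and integration in $t$,
\[
\|(A+x)^{-1}\|_{L^m\to L^m}\le C(1+x)^{-1}\quad(x\ge0),\qquad \|A^{-d}\|_{L^2\to L^m}\le C .
\]
Let $\psi\in D(A)$ with $A\psi\in L^m$. The local $W^{2,m}$ estimate near $x_0$ \cite[Theorem 9.13 and Lemma 9.16]{GT} and the Gagliardo--Nirenberg inequality give
\[
|\nabla\psi(x_0)|\le C\|A\psi\|_{L^m}^{1-\vartheta}\|\psi\|_{L^m}^{\vartheta}\le C\|A\psi\|_{L^m}.
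\]
Taking $\psi=(A+x)^{-1}\varphi$ proves the second bound in \eqref{eq:F}. The first bound and the meromorphy follow from $\|(A+z)^{-1}\|_{L^2\to L^2}\le C/\dist(-z,\Lambda)$ and
\[
A(A+z)^{-1}=\sum_{j=0}^d(-z)^jA^{-j}+(-z)^{d+1}A^{-d}(A+z)^{-1}.
\]
Finally, $\dist(-p^\alpha,\Lambda)\ge c$ on $\mathcal C_\varrho$. Thus the contour integral of $e^{pt}p^{\alpha-1}A(A+p^\alpha)^{-1}\varphi$, which represents $2\pi\ii A\mathcal E(t)\varphi$, converges in $L^m$. This permits taking the normal derivative under the integral.
\end{proof}

\subsection{Analyticity of the flux}
Put $t_*=(T_0-T_1)/2$, where we take $T_1=0$ for source free tuples. For $b\in(0,2)$, define on the Riemann surface of the logarithm the sector
\[
\Sigma_b=\{t:\ |t|>t_*,\ |\arg t|<\pi/b-\pi/2\}.
\]

\begin{proposition}\label{prop:an}
Let $f\in\mathcal F$ and $\alpha\in[\alpha_-,\alpha_+]$.
\begin{itemize}
\item[\rm(i)] For $\alpha<b<2$, the function $h_{\alpha,f}$ extends holomorphically to $\Sigma_b$, where it is bounded by $C(b-\alpha)^{-C}$.
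\item[\rm(ii)] For $\tau>0$ there is an entire function $\chi$ with $|\chi(p)|\le Ce^{C|p|}$ such that
\[
p\int_\tau^\infty e^{-pt}h_{\alpha,f}(t)\d t=f(p^\alpha)+\chi(p),\qquad p>0.
\]
The constant $C$ is locally uniform in $\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\delta=\min\{1,\frac12(\pi/\alpha-\pi/b)\}$. For $t\in\Sigma_b$, rotate the contour in \eqref{eq:h} to the rays $\arg p=-\arg t\pm(\pi/2+\delta)$ issuing from $0$. By Cauchy's theorem this defines the continuation. On these rays $|\arg p|\le\pi/\alpha-\delta$. Hence $\dist(-p^\alpha,\Lambda)\ge c\delta$, and $|e^{pt}|\le e^{-c\delta|p|}$. The bound now follows from \eqref{eq:F}.

(ii) For $\varrho<p$, Fubini's theorem shows that the left-hand side equals
\[
\frac p{2\pi\ii}\int_{\mathcal C_\varrho}\frac{e^{(s-p)\tau}f(s^\alpha)}{s(p-s)}\d s .
\]
Increasing $\varrho$ past $p$ produces the term $f(p^\alpha)$. The remaining integral is holomorphic in $|p|<\varrho$ and is unchanged by a further increase of $\varrho$. It therefore defines an entire function, which we estimate by taking $\varrho=|p|+1$.
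\end{proof}

\begin{lemma}\label{lem:laplace}
Let $H$ be holomorphic in $\Sigma_b$ and bounded by $B\ge1$, and let $|H|\le e^{-L}$ on $I$. Then
\[
\Big|p\int_T^\infty e^{-pt}H(t)\d t\Big|\le2B\exp\big(-cL^{1-b/2}p^{b/2}\big),\qquad p>0,
\]
with $c$ uniform for $b$ in compact subsets of $(0,2)$.
\end{lemma}

\begin{proof}
Let $\beta=b/(2-b)$. The map $\zeta=(t_*/t)^\beta$ takes $\Sigma_b$ onto the right half of the unit disc. It takes $I$ to a real segment with left endpoint $2\zeta_0=(t_*/T)^\beta$. The harmonic measure of this segment is at least $c$ on $[\zeta_0,2\zeta_0]$. By Harnack's inequality in $|\zeta-\zeta_0|<\zeta_0$, it is at least $c\zeta$ on $(0,\zeta_0]$. Hence $|H(t)|\le B\exp(-cLt^{-\beta})$ for $t\ge T$. It remains to use $p\int_0^\infty e^{-pt/2}\d t=2$ and
\[
cLt^{-\beta}+pt/2\ge(cLt^{-\beta})^{1-b/2}(pt/2)^{b/2}\ge c'L^{1-b/2}p^{b/2}.\qedhere
\]
\end{proof}

\subsection{Continuation around the origin}
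Put $V=\pi+4\pi/\alpha_-$ and $U=\{w:-1<\Re w<2,\ |\Im w|<V+1\}$. The next lemma propagates smallness in $U$ at the cost of a constant factor per pole.

\begin{lemma}\label{lem:prop}
Let $Z$ be meromorphic in $U$, and let $w_1,\dots,w_n$ lie within distance one of $U$. Suppose that
\[
|Z(w)|\prod_{j=1}^n\min\{1,|w-w_j|\}\le B\quad\text{in }U,\qquad |Z|\le\delta\quad\text{on }[0,1].
\]
Then there is $x\in[0,1]$ such that $|Z(x+\ii y)|\le e^{Cn}\delta^{\theta_0}B^{1-\theta_0}$ for $|y|\le V$. The constants $C$ and $\theta_0\in(0,1)$ depend only on $V$.
\end{lemma}

\begin{proof}
The function $Z(w)\prod_j(w-w_j)$ is holomorphic in $U$. It is bounded by $C^nB$ in $U$ and by $C^n\delta$ on $[0,1]$. It is therefore bounded by $C^n\delta^{\theta_0}B^{1-\theta_0}$ for $0\le\Re w\le1$, $|\Im w|\le V$. Since $\int_0^1\log|x-\Re w_j|\d x\ge-\log(2e)$, some $x\in[0,1]$ satisfies $\prod_j|x-\Re w_j|\ge(2e)^{-n}$. Divide by the product on the vertical line through this $x$.
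\end{proof}

To verify the hypothesis of Lemma \ref{lem:prop}, we shall use the elementary inequality
\begin{equation}\label{eq:exp}
|1-e^w|\ge c\min\{1,\dist(w,2\pi\ii\mathbb Z)\}.
\end{equation}
Given $f_k\in\mathcal F$ and $\alpha_k\in[\alpha_-,\alpha_+]$, define the jumps across the negative $p$-axis and their difference by
\begin{equation}\label{eq:W}
J_k(z)=\frac{f_k(e^{\ii\pi\alpha_k}z)-f_k(e^{-\ii\pi\alpha_k}z)}{2\pi\ii},\qquad W(w)=J_1(e^{\alpha_1w})-J_2(e^{\alpha_2w}).
\end{equation}
Smallness of $W$ on one vertical segment controls the orders.

\begin{proposition}\label{prop:mono}
Suppose that $\|h_{\alpha_k,f_k}\|_{C(I)}\ge1/M$ for $k=1,2$. If $x\ge0$ and $|W(x+\ii y)|\le\delta$ for $|y|\le V-\pi$, then
\[
\big|\sin(\pi\alpha_k)\sin(\pi\alpha_k/\alpha_j)\big|\le\delta\exp\big(Ce^{d\alpha_kx/2}\big),\qquad\{j,k\}=\{1,2\}.
\]
\end{proposition}

\begin{proof}
For $|\zeta|=1$, put $D_\zeta f(z)=(f(\zeta z)-f(z))/(\zeta-1)$, with $D_1f(z)=zf'(z)$. These operators commute. In the disc $|z|<c_0$ they depend continuously on $\zeta$ and $f$. We first show that
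\begin{equation}\label{eq:nondeg}
\max_{|z|=c_0/2}|D_\zeta D_\xi f(z)|\ge c
\end{equation}
whenever $|\zeta|=|\xi|=1$, $f\in\mathcal F$ and $\|h_{\alpha,f}\|_{C(I)}\ge1/M$ for some $\alpha\in[\alpha_-,\alpha_+]$.

Suppose not. Along a sequence of counterexamples, we may assume that $\zeta$, $\xi$, $\alpha$ and each $\lambda_n$ converge, the last possibly to $\infty$. By Montel's theorem, we may also assume that the functions converge locally uniformly off the limiting set $-\Lambda$. The limit $f$ belongs to $\mathcal F$ and satisfies $D_\zeta D_\xi f\equiv0$. It is nonzero, by dominated convergence in \eqref{eq:h}.

If $\zeta,\xi\ne1$, we have $f(\zeta\xi z)-f(\zeta z)-f(\xi z)+f(z)\equiv0$. A term with a nontrivial rotation is holomorphic near the negative half-axis, and the terms with trivial rotation have the same sign. So $f$ has no poles. The same conclusion holds if $\zeta$ or $\xi$ equals one, because $D_1$ preserves the set of poles. Thus $f$ is entire. For large $r$, some circle with radius in $[r,2r]$ has distance at least $cr^{1-d/2}$ from $-\Lambda$. The first bound in \eqref{eq:F} then shows that $f$ is a polynomial with $f(0)=0$, and the second gives $f=0$. This contradiction proves \eqref{eq:nondeg}.

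By symmetry, let $k=2$. Put $\zeta=e^{2\pi\ii\alpha_2/\alpha_1}$ and $\xi=e^{2\pi\ii\alpha_2}$. The first term of $W$ has the period $2\pi\ii/\alpha_1$. Hence
\[
W(w)-W(w+2\pi\ii/\alpha_1)=\Psi(e^{\alpha_2w}),\qquad
\Psi(z)=\frac{(\zeta-1)(\xi-1)}{2\pi\ii}(D_\zeta D_\xi f_2)(e^{-\ii\pi\alpha_2}z).
\]
Taking $w=x+\ii y$ with $0\le y\le2\pi/\alpha_2$, we obtain $|\Psi|\le2\delta$ on the circle $|z|=r:=e^{\alpha_2x}$. The poles of $\Psi$ are simple. Each $\lambda_n$ accounts for at most four of them, all of modulus $\lambda_n$. Multiply $\Psi$ by the Blaschke factor $r(z-z')/(r^2-\overline{z'}z)$ for each pole $z'$ in $|z|<r$. On $|z|=c_0/2$ this factor has modulus at least $|z'|/(4r)$. The maximum principle and $\lambda_n\ge c_0n^{2/d}$ give
\[
\max_{|z|=c_0/2}|\Psi|\le2\delta\prod_{\lambda_n<r}(4r/\lambda_n)^4\le2\delta\exp(Cr^{d/2}).
\]
Together with \eqref{eq:nondeg}, this proves the assertion.
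\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
Write $\eta=|\alpha_1-\alpha_2|$, $H=h_1-h_2$ and $f_k=f[u_0^k]$. Let $J_k$ and $W$ be given by \eqref{eq:W}.

\subsection{The estimate for all orders}
Let $\alpha=\max\{\alpha_1,\alpha_2\}$ and $\sigma=\max\{1,d\alpha/2\}$. For a level $R\in[1,L]$ to be chosen, put $S=L^{1-\alpha/2}R^{\alpha/2}$. By Proposition \ref{prop:an}(ii),
\[
Z(w):=e^w\int_T^\infty\exp(-te^w)H(t)\d t=f_1(e^{\alpha_1w})-f_2(e^{\alpha_2w})+\chi(e^w),\qquad w\in\mathbb R,
\]
where $\chi$ is entire and $|\chi(p)|\le Ce^{C|p|}$. The right-hand side extends $Z$ meromorphically to $\mathbb C$, and
\begin{equation}\label{eq:ZW}
Z(w+\ii\pi)-Z(w-\ii\pi)=2\pi\ii\,W(w).
\end{equation}

Apply Proposition \ref{prop:an}(i) and Lemma \ref{lem:laplace} with $b=\alpha+1/L$ and $B=L^C$. Since $(R/L)^{1/(2L)}\ge1/2$ and $\log L=o(S)$, we obtain
\[
|Z|\le e^{-cS}\quad\text{on }[\log R,\log R+1].
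\]
Let $w_1,\dots,w_n$ be the points within distance one of $\log R+U$ at which $-e^{\alpha_kw}$ is an eigenvalue of $A_k$, for $k=1$ or $2$. Then $n\le CR^{d\alpha/2}$. By \eqref{eq:F} and \eqref{eq:exp},
\[
|Z(w)|\prod_{j=1}^n\min\{1,|w-w_j|\}\le e^{CR}\quad\text{in }\log R+U.
\]
Lemma \ref{lem:prop} and \eqref{eq:ZW} now give $x\in[\log R,\log R+1]$ with $|W(x+\ii y)|\le\exp(CR^\sigma-cS)$ for $|y|\le V-\pi$. Proposition \ref{prop:mono} yields
\begin{equation}\label{eq:sines}
\big|\sin(\pi\alpha_k)\sin(\pi\alpha_k/\alpha_j)\big|\le\exp(CR^\sigma-cS),\qquad\{j,k\}=\{1,2\}.
\end{equation}

Choose $R$ by $R^\sigma=c'S$, that is, $R^{\sigma-\alpha/2}=c'L^{1-\alpha/2}$, with a small constant $c'$. Then $1\le R\le L$ and
\[
S\ge cL^{\sigma(2-\alpha)/(2\sigma-\alpha)}=cL^{\gamma(\alpha)}.
\]
Thus the right-hand side of \eqref{eq:sines} is at most $\delta:=\exp(-cL^{\gamma(\alpha)})$.

Suppose, without loss of generality, that $\alpha_2\le\alpha_1$. Then $\alpha_2/\alpha_1\in[\alpha_-/2,1]$, so \eqref{eq:sines} with $k=2$ gives $\eta|1-\alpha_2|\le C\delta$. If $\alpha_2\le(2+\alpha_+)/4$, then $\eta\le C\delta$. Otherwise $1\le\alpha_1/\alpha_2\le4\alpha_+/(2+\alpha_+)<2$, and \eqref{eq:sines} with $k=1$ gives $\eta|1-\alpha_1|\le C\delta$. Adding the two inequalities yields $\eta^2\le C\delta$. In both cases $\eta\le\exp(-cL^{\gamma(\alpha)})$.

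In particular, $\eta\log L\le1$. Since $\gamma$ is Lipschitz continuous, $L^{\gamma(\alpha_1)}$ and $L^{\gamma(\alpha_2)}$ are comparable. This proves \eqref{eq:upper1}.

\subsection{The estimate below the threshold}
To prove \eqref{eq:upper2}, we repeat the argument with the a priori bound replaced by a quantity $X_0$ that measures the difference of the two models. The resulting inequality has $X_0$ on both sides.

We may assume that $\eta\ge\eps$. Fix $\bar\alpha\in(\alpha_1,2/d)$, so that $\bar\alpha<1$. By \eqref{eq:upper1}, $\alpha_2\le\bar\alpha$ for small $\eps$. Fix $b>1$ with $bd\bar\alpha/2<1$, and put
\[
\kappa=\frac{4L}{(b-1)\log L},\qquad\phi_1=\frac{\pi(1-\bar\alpha)}2 .
\]

\emph{Step 1: removal of the poles.}
Let $Q(z)=\prod(1-z/z')$, where $z'$ runs through the points $-\lambda e^{\pm\ii\pi\alpha_k}$ with $k=1,2$ and $\lambda\le4L^{b\bar\alpha}$ an eigenvalue of $A_k$. These include all poles of $J_1$ and $J_2$ in $|z|\le4L^{b\bar\alpha}$, and they satisfy $|\arg z'|\ge2\phi_1$. Moreover,
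\[
\deg Q\le CL^{bd\bar\alpha/2}=o(\kappa/\log L).
\]
By \eqref{eq:F} and Cauchy's estimates, $Q$, $QJ_1$, $QJ_2$ and their first derivatives are bounded by $e^\kappa$ in $|z|\le L^{b\bar\alpha}$. Also $|Q(z)|\ge e^{-\kappa}$ for $|\arg z|\le\phi_1$.

Put $G=Q^2(J_1-J_2)$ and $z_k=e^{\alpha_kw}$. For $\Re w\le b\log L$ and $|\Im w|\le V+1$, we have $|z_1-z_2|\le\eta L^C$. Consequently,
\begin{equation}\label{eq:GW}
|Q(z_1)Q(z_2)W(w)-G(z_1)|\le\eta e^{3\kappa}.
\end{equation}

\emph{Step 2: a growth bound.}
Define
\[
X(r)=\eta e^{3\kappa}+\max_{|z|\le r^{\alpha_1}}|G(z)|\quad(0<r\le L^b),\qquad X_0=X(\kappa).
\]
Then $e^{-L}\le X\le e^L$. By the three circles theorem, $\log X$ is a nondecreasing convex function of $\log r$. Its slope for $r\le R':=L^{(1+b)/2}$ is therefore at most $2L/\log(L^b/R')=\kappa$. With $r=e^{\Re w}$, \eqref{eq:GW} gives
\begin{equation}\label{eq:growth}
|Q(z_1)Q(z_2)W(w)|\le X(r)\le X_0\max\{1,r/\kappa\}^\kappa,\qquad r\le R',\ |\Im w|\le V+1 .
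\end{equation}
In the strip $|\Im w|\le\phi_1$, \eqref{eq:F} gives $|W|\le Cr^{\alpha_-}$ for $r\le1$ and $|W|\le Cr^{d+2}$ for $r\ge1$. Since $X_0(R'/\kappa)^\kappa\ge e^{-L}e^{2L}$, the latter bound covers the range $r\ge R'$ in the estimate
\begin{equation}\label{eq:strip}
|W(w)|\le e^{2\kappa}X_0\max\{1,r/\kappa\}^\kappa,\qquad r>0,\ |\Im w|\le\phi_1 .
\end{equation}

\emph{Step 3: use of the data.}
Both orders are less than one, so the contour in \eqref{eq:h} collapses to the negative axis. This gives
\[
H(t)=\int_0^\infty e^{-rt}W(\log r)\frac{\mathrm dr}r .
\]
Rotate the ray of integration through angles up to $\phi_1$. Use $|W|\le Cr^{\alpha_-}$ for $r\le e^{-L/\alpha_-}$ and \eqref{eq:strip} elsewhere. We find that
\[
|H(t)|\le e^{C\kappa}X_0\qquad\text{for }|t|>t_*,\ |\arg t|<\pi/2+\phi_1/2,
\]
and that $H(t)=O(|t|^{-\alpha_-})$ at infinity in this sector. Laplace inversion and Jordan's lemma give
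\[
W(\log r)=\frac r{2\pi\ii}\int_{\mathcal C'}e^{rt}H(t)\d t,\qquad r>0,
\]
where $\mathcal C'$ consists of the rays $\arg t=\pm(\pi/2+\phi_1/4)$, $|t|\ge T$, joined by the arc $|t|=T$ through $T$.

Let $R_1>T$ be a constant to be chosen. Recall that $|H|\le\eps\le X_0$ on $I$. The two-constants theorem gives $\theta_1=\theta_1(R_1)>0$ such that $|H|\le e^{C\kappa}X_0(\eps/X_0)^{\theta_1}$ on the part of $\mathcal C'$ with $|t|\le R_1$. On the rest of $\mathcal C'$ we use $|e^{rt}|\le e^{-cr|t|}$. Hence
\begin{equation}\label{eq:tau}
|W(\log r)|\le e^{C\kappa}X_0\tau\quad(\kappa\le r\le e\kappa),\qquad \tau:=(\eps/X_0)^{\theta_1}+e^{-cR_1\kappa},
\end{equation}
where $c$ and $C$ do not depend on $R_1$.

\emph{Step 4: absorption.}
Apply Lemma \ref{lem:prop} to $W$ in $\log\kappa+U$. As the points $w_j$, take the zeros of $Q(z_1)Q(z_2)$ within distance one of this rectangle, with multiplicity. There are at most $\kappa$ of them, and \eqref{eq:exp} and \eqref{eq:growth} allow $B=e^{C\kappa}X_0$. By \eqref{eq:tau}, there is $x\in[\log\kappa,\log\kappa+1]$ with
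\[
|W(x+\ii y)|\le e^{C\kappa}X_0\tau^{\theta_0},\qquad|y|\le V .
\]
Use Proposition \ref{prop:mono} with $\alpha_k$ the smaller order. Since $\sin\pi\alpha_k\ge c$ and $d\alpha_k/2<1$, it gives $\eta\le e^{C\kappa}X_0\tau^{\theta_0}$. Then \eqref{eq:GW} gives a bound of the same form for $G$ on the circle $|z|=e^{\alpha_1x}$. Therefore
\[
X_0\le X(e^x)\le e^{C\kappa}X_0\tau^{\theta_0}.
\]
Thus $\tau\ge e^{-C_1\kappa}$, with $C_1$ independent of $R_1$. Choose $R_1$ so that $cR_1\ge C_1+1$ in \eqref{eq:tau}. Then $(\eps/X_0)^{\theta_1}\ge\frac12e^{-C_1\kappa}$, and so $\eta\le X_0\le\eps e^{C\kappa}$. This is \eqref{eq:upper2}. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\subsection{The medium}
We need a medium with many well separated eigenvalues, all visible at $x_0$. The torus $\mathbb T^{d-1}=(\mathbb R/2\pi\mathbb Z)^{d-1}$ embeds in $\mathbb R^d$ as a hypersurface, by repeated rotation of a circle. Let $\Omega$ be a tubular neighbourhood of it. This is a smooth domain with one obstacle removed, and $\overline\Omega$ has coordinates $\xi\in[0,\pi]\times\mathbb T^{d-1}$. Let $x_0$ be the point $\xi=0$. For a positive integer $K$, consider
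\[
A=-\partial_{\xi_1}^2-K^{-2}\sum_{i=2}^d2^{(i-1)/d}\partial_{\xi_i}^2
\]
with Dirichlet conditions. In Euclidean coordinates this is $\rho^{-1}\mathcal A$ with smooth $a$ and $\rho$ and with $q=0$, where $\rho\,\mathrm dx=\mathrm d\xi$.

For $\mathbf k\in\mathbb N\times\mathbb N_0^{d-1}$ we have the eigenpairs
\[
\psi_{\mathbf k}=\frac{c_*}{k_1}\sin(k_1\xi_1)\prod_{i=2}^d\cos(k_i\xi_i),\qquad
\lambda_{\mathbf k}=k_1^2+K^{-2}\sum_{i=2}^d2^{(i-1)/d}k_i^2 .
\]
All $\psi_{\mathbf k}$ have the same gradient at $x_0$, and we choose $c_*>0$ so that $\partial_\nu\psi_{\mathbf k}(x_0)=-1$. The function $\psi_*=c_*\sin\xi_1$ has eigenvalue one, and $|\psi_{\mathbf k}|\le\psi_*$.

\begin{lemma}\label{lem:spec}
The numbers $\sqrt{\lambda_{\mathbf k}}$ are distinct, and the set $\mathcal Y$ that they form satisfies
\begin{align}
|y-y'|&\ge K^{-2d}(y+y')^{1-2d},&&y,y'\in\mathcal Y,\ y\ne y',\label{eq:sep}\\
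\#\big(\mathcal Y\cap[y,y+1)\big)&\ge\big(Ky/(2\sqrt d)\big)^{d-1},&&y\ge2.\label{eq:count}
\end{align}
\end{lemma}

\begin{proof}
For $\mathbf k\ne\mathbf k'$, the number $K^2(\lambda_{\mathbf k}-\lambda_{\mathbf k'})$ is a nonzero algebraic integer in $\mathbb Q(2^{1/d})$. Its $d$ conjugates have modulus at most $K^2(\lambda_{\mathbf k}+\lambda_{\mathbf k'})$, and their product has modulus at least one. This gives \eqref{eq:sep}.

Next fix integers $k_2,\dots,k_d$ in $[0,Ky/(2\sqrt d)]$. As $k_1$ increases from one, $\sqrt{\lambda_{\mathbf k}}$ starts below $y$ and tends to infinity in steps of length at most one. It therefore visits $[y,y+1)$. This gives \eqref{eq:count}.
\end{proof}

We shall find $\eta>0$, eigenvalues $\mu_j$ from this list and real numbers $b_j$ such that, with $\alpha'=\alpha-\eta$,
\begin{equation}\label{eq:goal}
\Big|E_{\alpha'}(-t^{\alpha'})-E_\alpha(-t^\alpha)-\sum_jb_jE_\alpha(-\mu_jt^\alpha)\Big|\le\eps,\qquad t\in I .
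\end{equation}
In addition, we shall have $\eta\to0$ as $\eps\to0$, $\mu_j\le L^C$ and $\sum_j|b_j|\le\exp(-L^c)$.

Let $\psi_j$ be the eigenfunction belonging to $\mu_j$. Take $\alpha_1=\alpha$ with $u_0^1=\psi_*+\sum_jb_j\psi_j$, and $\alpha_2=\alpha'$ with $u_0^2=\psi_*$. Then $u_0^1\ge\psi_*/2$, and $u_0^1\to\psi_*$ in $C^\infty(\overline\Omega)$. Both fluxes tend to $-E_\alpha(-t^\alpha)$, which does not vanish identically on $I$. Hence the tuples are admissible and satisfy \eqref{eq:data} for large $M$ and small $\eps$. It remains to achieve \eqref{eq:goal} with $\eta$ as large as Theorem \ref{thm:lower} states.

\subsection{The case $\alpha d\ge2$}
Write $\gamma=\gamma(\alpha)=(1-\alpha/2)d/(d-1)$. Let $n$ be a large integer, and put $\varrho=\delta n$ and $\ell=\varrho^{\alpha/2}$, where $\delta$ is chosen as follows. For $p\in\mathcal C_\varrho$, the point $\zeta=p^{\alpha/2}$ satisfies $|\zeta|\ge\ell$ and $|\arg\zeta|\le\alpha_+\phi_0/2<\pi/2$. Thus $|\ell-\zeta|/|\ell+\zeta|\le1$, and for $|p|\le2\varrho$ this ratio is at most $e^{-c_1}$, with $c_1>0$ independent of $\delta$. Take $\delta=c_1/(2T)$. Then $|e^{pt}|\le e^{c_1n/2}$ on $\mathcal C_\varrho$ for $t\in I$, and $|e^{pt}|\le e^{-c|p|}$ on the rays. So for large $n$,
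\begin{equation}\label{eq:gain}
\int_{\mathcal C_\varrho}|e^{pt}|\,|\ell+\zeta|^2\Big|\frac{\ell-\zeta}{\ell+\zeta}\Big|^n\frac{|\mathrm dp|}{|p|}\le e^{-c_2n},\qquad t\in I,
\end{equation}
where $c_2>0$ does not depend on $K$. Put $\kappa=\theta c_2n^\gamma/16$.

\begin{lemma}\label{lem:nodes}
If $K$ is large enough, then for all large $n$ there are distinct $y_1,\dots,y_n\in\mathcal Y\cap[2,n^3]$ such that, with $\mu_j=y_j^2$, the function $B(\mu)=(\mu+\ell^2)^{-n}\prod_{j=1}^n(\mu-\mu_j)$ satisfies
\begin{gather}
|B(\mu)|\le e^\kappa\quad(\mu\ge0),\qquad|B'(\mu_j)|\ge e^{-\kappa},\label{eq:B1}\\
\frac1{|B(-\zeta^2)|}\le e^\kappa|\ell+\zeta|^2\Big|\frac{\ell-\zeta}{\ell+\zeta}\Big|^n\qquad(\Re\zeta\ge2).\label{eq:B2}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $K$, while the threshold for $n$ may depend on $K$. Put
\[
D=n/\ell,\qquad Y=\big\lceil2\sqrt d\,K^{-1}(2D+2)^{1/(d-1)}\big\rceil .
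\]
Then $D$ is a constant multiple of $n^{1-\alpha/2}$. For large $n$ we have $Y\ge\log n$ and $DY\le CK^{-1}n^\gamma$. It therefore suffices to prove the bounds with $CDY$ in place of $\kappa$.

Consider the reference nodes $\hat y_j=\ell\tan\frac{(2j-1)\pi}{4n}$, $1\le j\le n$. They satisfy
\[
\hat P(\zeta):=\prod_{j=1}^n(\zeta^2+\hat y_j^2)=\tfrac12\big[(\ell+\zeta)^{2n}+(\ell-\zeta)^{2n}\big].
\]
Since $|\ell+\zeta|^2-|\ell-\zeta|^2=4\ell\,\Re\zeta$, we have $|\ell+\zeta|^{2n-2}\le|\hat P(\zeta)|\le|\ell+\zeta|^{2n}$ for $\Re\zeta\ge2$. Each unit interval contains at most $D+1$ reference nodes, and $\hat y_n\le2n\ell$.

If $\hat y_j\in[i,i+1)$ with an integer $i\ge Y$, choose $y_j\in\mathcal Y\cap[i,i+1)$. If $i<Y$, choose $y_j\in\mathcal Y\cap[i+Y,i+Y+1)$. By \eqref{eq:count}, each of these intervals contains at least $2D+2$ points of $\mathcal Y$, so the $y_j$ can be taken distinct. Put $P(\zeta)=\prod_j(\zeta^2+y_j^2)$. We claim that
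\begin{equation}\label{eq:P}
e^{-CDY}|\ell+\zeta|^{2n-2}\le|P(\zeta)|\le e^{CDY}|\ell+\zeta|^{2n},\qquad\Re\zeta\ge2 .
\end{equation}

To see this, compare the factors $\zeta\pm\ii y_j$ and $\zeta\pm\ii\hat y_j$. If $\hat y_j\ge Y$, their log moduli differ by at most $2/|\zeta\pm\ii\hat y_j|$. These differences add up to at most $CD\log n$. There are at most $(D+1)Y$ other indices, and for them $y_j,\hat y_j\in[0,2Y]$. If $|\zeta|\ge4Y$, each of the corresponding ratios has modulus in $[1/3,3]$. If $|\zeta|\le4Y$, then $\max\{1,|\Im\zeta\pm y|\}\le|\zeta\pm\ii y|\le6Y$ for these nodes $y$. For either family of nodes we get
\[
0\le\sum_y\log\frac{6Y}{|\zeta\pm\ii y|}\le CD\sum_{i=1}^{6Y}\log\frac{6Y}i\le CDY .
\]
This proves \eqref{eq:P}.

Now \eqref{eq:B2} follows from $|B(-\zeta^2)|=|P(\zeta)|/|\ell^2-\zeta^2|^n$. For real $y$,
\[
|P(\ii y)|\le|P(2+\ii y)|\le e^{CDY}(1+2/\ell)^{2n}(\ell^2+y^2)^n ,
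\]
and $(1+2/\ell)^{2n}\le e^{4D}$. This is the first bound in \eqref{eq:B1}.

For the second bound, note that $|B'(\mu_j)|(\ell^2+y_j^2)^n$ is the product of the numbers $|u|$ with $u=y_j\pm y_i$, $i\ne j$. The product of the numbers $|2+\ii u|$ is $|P(2+\ii y_j)|$, up to the two factors with $i=j$, which are at most $n^C$. We have $|2+\ii u|/|u|\le1+2/|u|$. The ratios with $|u|\ge1$ have product at most $e^{CD\log n}$. There are at most $CD$ other ratios, and each is at most $n^C$ by \eqref{eq:sep}. The lower bound in \eqref{eq:P} thus gives $|B'(\mu_j)|\ge e^{-CDY}$.
\end{proof}

Fix $K$ as in Lemma \ref{lem:nodes}. Let $\eta=e^{-4\kappa}$ and $s=\alpha'/\alpha<1$. We use the classical Stieltjes formula
\[
\frac{z^s}{z^s+1}=\int_0^\infty\frac z{z+\mu}\,w_s(\mu)\d\mu,\qquad
w_s(\mu)=\frac{\sin\pi s}\pi\,\frac{\mu^{s-1}}{\mu^{2s}+2\mu^s\cos\pi s+1},\qquad|\arg z|<\pi ,
\]
which is the Laplace transform of the spectral representation of $E_s(-t^s)$ \cite{Mainardi}. The function $w_s$ is a probability density. It is at most $C\eta/((\mu-1)^2+\eta^2)$ on $[\frac12,2]$, and its mass outside this interval is at most $C\eta$. Hence the functional $\mathcal L\varphi=\int_0^\infty\varphi\,w_s\d\mu-\varphi(1)$ satisfies
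\begin{equation}\label{eq:L}
|\mathcal L\varphi|\le2\|\varphi\|_\infty,\qquad|\mathcal L\varphi|\le C\eta\log(1/\eta)\big(\|\varphi\|_\infty+\|\varphi'\|_\infty\big),
\end{equation}
where the norms are taken on $[0,\infty)$.

Define
\[
B_j(\mu)=\frac{B(\mu)}{B'(\mu_j)(\mu-\mu_j)},\qquad b_j=\mathcal LB_j .
\]
Both $B$ and $B_j$ are polynomials of degree at most $n$ in $\ell^2/(\mu+\ell^2)\in(0,1]$. By Markov's inequality, any such function satisfies $\|\varphi'\|_\infty\le2n^2\|\varphi\|_\infty$. With \eqref{eq:B1} and the mean value theorem, this gives $\|B_j\|_\infty+\|B_j'\|_\infty\le Cn^4e^{2\kappa}$. By \eqref{eq:L},
\[
\sum_j|b_j|\le Cn^5e^{2\kappa}\eta\log(1/\eta)\le e^{-\kappa}.
\]

The partial fraction expansion of $1/B$ gives the interpolation identity
\[
\frac z{z+\mu}-\sum_{j=1}^nB_j(\mu)\frac z{z+\mu_j}=\frac z{z+\mu}\,\frac{B(\mu)}{B(-z)} .
\]
Apply $\mathcal L$ in $\mu$ and put $z=p^\alpha$ with $p\in\mathcal C_\varrho$. Then $|z/(z+\mu)|\le C$ for $\mu\ge0$, so
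\[
\Big|\frac{p^{\alpha'}}{p^{\alpha'}+1}-\frac{p^\alpha}{p^\alpha+1}-\sum_{j=1}^nb_j\frac{p^\alpha}{p^\alpha+\mu_j}\Big|\le\frac{Ce^\kappa}{|B(-p^\alpha)|}.
\]
On the contour we have $\Re p^{\alpha/2}\ge c\ell\ge2$. By \eqref{eq:h}, \eqref{eq:B2} and \eqref{eq:gain}, the left-hand side of \eqref{eq:goal} is at most $Ce^{2\kappa-c_2n}\le e^{-c_2n/2}$.

Take $n=\lceil2L/c_2\rceil$. Then \eqref{eq:goal} holds with $\eta=\exp(-\theta c_2n^\gamma/4)\ge\exp(-CL^\gamma)$. If $\gamma=1$, then $\eta\ge\eps^\theta$ for small $\eps$. This proves Theorem \ref{thm:lower} for $\alpha d\ge2$.

\subsection{The case $\alpha d<2$}
Here $\alpha<1$, and we may take $K=1$. Put $x=(T_0/t)^\alpha$, which ranges over an interval $I'\subset(0,1]$. The function
\[
\varphi(x)=\eta^{-1}\big(E_{\alpha'}(-t^{\alpha'})-E_\alpha(-t^\alpha)\big)
\]
is holomorphic and bounded in a fixed complex neighbourhood of $I'$, uniformly for small $\eta$. We first approximate $\varphi$ by powers of $x$, and then produce these powers from large eigenvalues. We use only exponents in the set
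\[
\mathcal K=\{k\in\mathbb N:\ |\sin\pi k\alpha|\ge\tfrac12\sin\pi\alpha\}.
\]
It contains one of any two consecutive positive integers, because $\sin\pi\alpha\le|\sin\pi k\alpha|+|\sin\pi(k+1)\alpha|$.

Let $n$ be large. The function $x^{-n}\varphi$ is bounded by $C^n$ near $I'$. By Bernstein's theorem on polynomial approximation of analytic functions \cite{Trefethen}, it is within $e^{-n}$ of a real polynomial of degree $O(n)$. So $\varphi$ is within $e^{-n}$ on $I'$ of a polynomial with exponents in $[n,C_1n]$. The coefficients of a polynomial of degree $O(n)$ that is bounded on $I'$ are $e^{O(n)}$. Thus the moduli of the present coefficients add up to at most $e^{C_2n}$.

Von Golitschek's proof of the M\"untz theorem \cite{vG} shows that, for distinct exponents $i>k>0$, the distance in $C[0,1]$ from $x^k$ to the span of the $x^i$ is at most $\prod_i(1-k/i)$. Use this for $n\le k\le C_1n$ with $i\in\mathcal K\cap(C_1n,C_3n]$. The product is at most $\exp(-n\sum_i1/i)$, which is less than $e^{-(C_2+1)n}$ if the integer $C_3$ is large. With $N=C_3n$, we obtain real numbers $\beta_k$ such that
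\begin{equation}\label{eq:muntz}
\Big\|\varphi-\sum_{k\in\mathcal K,\,k\le N}\beta_kx^k\Big\|_{C(I')}\le2e^{-n},\qquad|\beta_k|\le e^{Cn}.
\end{equation}
The second bound again follows from the boundedness of the polynomial on $I'$.

Next, expand $z/(z+\mu)$ in powers of $z/\mu$ in \eqref{eq:h} and use Hankel's formula. For $t\in I$ and $\mu>0$,
\[
\Big|E_\alpha(-\mu t^\alpha)-\sum_{k=1}^{2N}\frac{(-1)^{k-1}}{\Gamma(1-k\alpha)}(\mu t^\alpha)^{-k}\Big|\le N^{CN}\mu^{-2N-1}.
\]
Let $\mu_j=j^2\mu_1$ for $1\le j\le2N$, where $\mu_1=N^{2r}$ and $r$ is a positive integer. These are the eigenvalues with $\mathbf k=(jN^r,0,\dots,0)$. Define $\tilde b_j$ by the Vandermonde system
\[
\sum_{j=1}^{2N}\tilde b_jj^{-2k}=
\begin{cases}
(-1)^{k-1}\Gamma(1-k\alpha)T_0^{k\alpha}\mu_1^k\beta_k&\text{if }k\in\mathcal K,\ k\le N,\\
0&\text{for the other }k\in\{1,\dots,2N\}.
\end{cases}
\]
By the reflection formula, $|\Gamma(1-k\alpha)|\le C$ on $\mathcal K$. The nodes $j^{-2}$ have distance at least $(2N)^{-3}$ from each other and from zero. Lagrange's formula therefore gives $\sum_j|\tilde b_j|\le N^{CN}\mu_1^N$, with $C$ independent of $r$. Hence $\sum_j\tilde b_jE_\alpha(-\mu_jt^\alpha)$ differs from the polynomial in \eqref{eq:muntz} by at most $N^{CN}\mu_1^{-N}$. This is less than $e^{-n}$ for a large fixed $r$.

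Put $b_j=\eta\tilde b_j$. The left-hand side of \eqref{eq:goal} is then at most $3\eta e^{-n}$, and $\sum_j|b_j|\le\eta n^{C_4n}$. Choose
\[
n=\Big\lfloor\frac L{4C_4\log L}\Big\rfloor,\qquad\eta=\frac{\eps e^n}3 .
\]
Then \eqref{eq:goal} holds, $\sum_j|b_j|\le\eps^{1/2}$ and $\eta\ge\eps\exp(cL/\log L)$. This completes the proof of Theorem \ref{thm:lower}. \qed

\section{Proof of Theorem \ref{thm:source}}\label{sec:source}
With sources, the transform is no longer a function of $p^\alpha$ alone, so we test it near $p=0$. By Definition \ref{def:sol} and Proposition \ref{prop:rep}, each flux has the form
\[
h(t)=h_{\alpha,f[u_0]}(t)-\int_0^{T_1}h'_{\alpha,f[v(s)]}(t-s)\d s,\qquad t>T_1 .
\]
Fix $b\in(\alpha_+,2)$ with $\gamma'<(2-b)/4$. Use Proposition \ref{prop:an}(i) with a parameter between $\alpha_+$ and $b$, together with Cauchy's estimates. For a large constant $t_1>T$, the function $H=h_1-h_2$ is then holomorphic and bounded by $C$ in $\Sigma_b\cap\{|t|>t_1\}$ and in a fixed neighbourhood of $[T_0,3t_1]$. By the two-constants theorem, $|H|\le e^{-cL}$ on $[2t_1,3t_1]$. Lemma \ref{lem:laplace}, with $t_1$ and $[2t_1,3t_1]$ in place of $t_*$ and $I$, applies to
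\[
Z(w)=e^w\int_{3t_1}^\infty\exp(-te^w)H(t)\d t .
\]
It gives $|Z|\le C\exp(-cL^{1-b/2})$ on $[x_1-2,x_1-1]$, where $x_1=\alpha_-^{-1}\log(c_0/2)$.

By Proposition \ref{prop:an}(ii) and integration by parts,
\[
Z(w)=\Phi_1(e^w,e^{\alpha_1w})-\Phi_2(e^w,e^{\alpha_2w})+\chi(e^w),
\]
where $\chi$ is entire, $|\chi|\le C$ in the unit disc, and
\[
\Phi_k(p,z)=f[u_0^k](z)-p\int_0^{T_1}e^{-ps}f[v_k(s)](z)\d s .
\]
Thus $Z$ is holomorphic and bounded by $C$ in the half-plane $\Re w<x_1$. In this half-plane, the harmonic measure of $[x_1-2,x_1-1]$ at $-x\pm\ii\pi$ is at least $c/x$ for large $x$. This follows from Harnack's inequality after the inversion $w\mapsto1/(x_1-w)$, as in Lemma \ref{lem:laplace}. Hence
\begin{equation}\label{eq:Zsmall}
|Z(-x+\ii\pi)-Z(-x-\ii\pi)|\le C\exp\big(-cL^{1-b/2}/x\big).
\end{equation}

Put $j=0$ under condition (i) and $j=1$ under condition (ii). The function $p^{-j}z^{-1}\Phi_k(p,z)$ is holomorphic and bounded by $C$ for $|p|\le1$, $|z|\le c_0/2$. By assumption, its value at the origin has modulus at least $1/M$. Expand in powers of $z$ and use $|\sin\pi n\alpha|\le n|\sin\pi\alpha|$. With $\mu=\min\{1,\alpha_-\}$, we obtain for small $r>0$
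\[
\Phi_k(-r,r^{\alpha_k}e^{\ii\pi\alpha_k})-\Phi_k(-r,r^{\alpha_k}e^{-\ii\pi\alpha_k})=\sigma_kr^{j+\alpha_k}\big(1+O(r^\mu)\big),\qquad|\sigma_k|\ge c|1-\alpha_k|,
\]
uniformly over the tuples.

Let $X=c'L^{(2-b)/4}$ with $c'$ small. The term $\chi$ cancels in \eqref{eq:Zsmall}. So for $x\in\{X,X+1\}$,
\[
\big|\sigma_1e^{-\alpha_1x}\big(1+O(e^{-\mu x})\big)-\sigma_2e^{-\alpha_2x}\big(1+O(e^{-\mu x})\big)\big|\le e^{-5x}.
\]
If $|\sigma_1|,|\sigma_2|\le e^{-X}$, both orders are within $Ce^{-X}$ of one. Otherwise, say $|\sigma_1|>e^{-X}$. Dividing by $\sigma_1e^{-\alpha_1x}$ gives
\[
\frac{\sigma_2}{\sigma_1}e^{(\alpha_1-\alpha_2)x}=1+O(e^{-\mu X}),\qquad x\in\{X,X+1\}.
\]
The quotient of these two relations is $e^{\alpha_1-\alpha_2}=1+O(e^{-\mu X})$. In both cases $|\alpha_1-\alpha_2|\le Ce^{-\mu X}\le\exp(-L^{\gamma'})$. \qed

\section{Recovery from noisy samples and discussions}\label{sec:disc}
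The optimal rates are attained from $O(\log(1/\eps))$ samples by any admissible model that fits them.

\begin{corollary}
There is $C_1$ with the following property. Let $h$ be the flux of a source free admissible tuple of order $\alpha_1$, with $\|h\|_{C(I)}\ge1/M$. Suppose that $h$ is measured with error at most $\eps$ at $N=\lceil C_1L\rceil$ Chebyshev points of $I$. Let $\alpha_2$ be the order of any source free admissible tuple whose flux $\tilde h$ satisfies $\|\tilde h\|_{C(I)}\ge1/M$ and fits the measurements within $\eps$. Then the estimates of Theorem \ref{thm:upper} hold, with different constants.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:an}(i), $h-\tilde h$ is holomorphic and bounded in a fixed neighbourhood of $I$. Its Chebyshev interpolation error is at most $Ce^{-cN}$, and the Lebesgue constant is $O(\log N)$ \cite{Trefethen}. For $C_1$ large, this gives $\|h-\tilde h\|_{C(I)}\le C\eps\log L$. Apply Theorem \ref{thm:upper} at this noise level.
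\end{proof}

No procedure has a better worst case rate, even if it uses the whole window. Indeed, for the pair in Theorem \ref{thm:lower}, the function $h_1$ is a possible noisy observation of either tuple. Any estimate based on it misses one of the two orders by at least $|\alpha_1-\alpha_2|/2$.

\begin{table}[ht]
\centering
\caption{Optimal stability in two and three dimensions. AL stands for the almost Lipschitz rate \eqref{eq:upper2} and H for a H\"older rate. A number $\gamma$ stands for the rate $\exp(-\Theta(L^\gamma))$.}\label{tab}
\medskip
\begin{tabular}{cccccccc}
\toprule
$d\backslash\alpha$&$0.25$&$0.50$&$0.75$&$1$&$1.25$&$1.50$&$1.75$\\
\midrule
$2$&AL&AL&AL&H&$3/4$&$1/2$&$1/4$\\
$3$&AL&AL&$15/16$&$3/4$&$9/16$&$3/8$&$3/16$\\
\bottomrule
\end{tabular}
\end{table}

Table \ref{tab} lists the rates for several orders. For $d=2$, the threshold is exactly the border between subdiffusion and diffusion waves. In the two-dimensional experiments of \cite{JK}, a fit by powers of $t$ was robust for $\alpha<1$, but it failed on early windows for the larger orders in $(1,2)$. Those experiments concern one method. Theorems \ref{thm:upper} and \ref{thm:lower} show that the inverse problem itself also changes character at $\alpha=1$, and that its exponent $2-\alpha$ degenerates as $\alpha\to2$. For $d=3$ the threshold is $\alpha=2/3$, so H\"older stability is lost inside the subdiffusive range.

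Two questions remain open. We have not determined the optimal exponent when the unknown source has an arbitrary time profile, as in Theorem \ref{thm:source}. Also, the corollary requires a search over admissible models, and it would be useful to attain the same rates by an efficient algorithm.

\end{document}
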